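\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Robustness of a one-level Schwarz preconditioner for the Helmholtz equation, with or without absorption}
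\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study GMRES for finite element discretizations of $-\Delta u-(k^2+\ri\eps)u=f$, preconditioned by the one-level additive Schwarz method with local impedance conditions (SORAS), with subdomain diameter $H$ and overlap $\delta$. Graham, Spence and Zou proved that the iteration count is bounded as $k\to\infty$ if $\eps\delta/k$ is sufficiently large and $k\delta\to\infty$. They left open the pure Helmholtz case $\eps=0$. We prove that the count is bounded with no absorption in either the problem or the preconditioner, for every fixed decomposition into Lipschitz polyhedra, provided that the discretization is accurate and any sound-soft scatterer is star-shaped. With absorption, any positive lower bound on $\eps\delta/k$ suffices. For standard families of decompositions with $\delta\sim H$, the worst-case count is bounded if and only if $H(1+\eps/k)\gtrsim1$. When $\eps=0$, at least a multiple of $H^{-1}$ iterations is needed. We attain this bound up to logarithmic factors, down to $H\sim k^{-1}\log k$, by adding absorption to the preconditioner only. The proofs replace the field of values by resolvent estimates near the negative real axis. They also give the $k$-uniform a priori bound for the interior impedance problem on every Lipschitz polyhedron.
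\end{abstract}

\section{Introduction}\label{sec:intro}

One-level additive Schwarz preconditioners are attractive for time-harmonic wave problems because their subproblems are solved in parallel and no global problem is factorized. Such a preconditioner is called \emph{robust} if the number of GMRES iterations stays bounded as the wavenumber $k$ grows. This paper determines when the preconditioner with local impedance conditions is robust.

The model problem is posed on a bounded Lipschitz polyhedron $\Omega\subset\mathbb R^d$, $d=2,3$ (a polygon if $d=2$). Its boundary is divided into polygonal parts $\Gamma_I\neq\emptyset$ and $\Gamma_D$, and
\begin{equation}\label{eq:pde}
-\Delta u-(k^2+\ri\eps)u=f\ \text{ in }\Omega,\qquad \partial_nu-\ri\eta u=g\ \text{ on }\Gamma_I,\qquad u=0\ \text{ on }\Gamma_D .
\end{equation}
For $D\subseteq\Omega$ we set
\[
a_{\eps,D}(u,v):=\int_D\big(\nabla u\cdot\nabla\bar v-(k^2+\ri\eps)u\bar v\big)-\ri\eta\int_{\partial D\setminus\Gamma_D}u\bar v ,\qquad a_\eps:=a_{\eps,\Omega}.
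\]
Let $\cV^h$ be the space of Lagrange finite element functions of a fixed degree that vanish on $\Gamma_D$. The mesh is simplicial and shape regular, has diameter $h$, and resolves $\Gamma_D$. Let $A_\eps$ be the matrix of $a_\eps$ in the nodal basis. We write $B_\mu^{-1}$ for the preconditioner of \S\ref{sec:prec}, built with absorption $\mu$ on subdomains of diameter at most $H$ and with overlap $\delta$.

Graham, Spence and Zou \cite{GSZ} estimate the norm and the field of values of $B_\eps^{-1}A_\eps$. Their estimates give robustness when
\begin{equation}\label{eq:old}
k/(\eps\delta)\ \text{ is sufficiently small}\qquad\text{and}\qquad k\delta\to\infty .
\end{equation}
As they explain, the case $\eps=0$ does not follow by perturbation. Indeed $A_\eps^{-1}A_0$ is known to be close to the identity when $\eps/k$ is small \cite{GaGrSp}, while \eqref{eq:old} requires $\eps/k$ to be large. Their experiments nevertheless suggest that both $B_k^{-1}$ and $B_0^{-1}$ are robust preconditioners for $A_0$.

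\subsection{The new results}\label{sec:new}

Let $m(\tau)$ be the iteration count for the tolerance $\tau\in(0,1/2]$, defined in \eqref{eq:m} below, and let
\[
L_\eps:=(1+\eps/k)^{-1}.
\]
Up to constants, $L_\eps$ is the smaller of the diameter of $\Omega$ and the distance that a wave travels before it is absorbed. We prove the following.

\begin{enumerate}
\item[(1)] \emph{No absorption} (Theorem \ref{thm:zero}). Suppose that $\Gamma_D$ is empty or bounds a star-shaped scatterer, and that the discretization is sufficiently accurate. For every fixed decomposition into Lipschitz polyhedra and all large $k$, the matrix $B_0^{-1}A_0$ has $m(\tau)\le C\log(1/\tau)$. Neither $\Omega$ nor the subdomains need be star-shaped.
\item[(2)] \emph{No smallness condition} (Corollary \ref{cor:abs}(i)). The same bound holds for $B_\eps^{-1}A_\eps$ whenever $k/(\eps\delta)$ is bounded. Here $\Gamma_D$ and the shapes of the subdomains are arbitrary, and $k\delta$ need not grow.
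\item[(3)] \emph{The exact threshold} (Theorem \ref{thm:lower} and Corollary \ref{cor:iff}). Every sufficiently accurate discretization has $m(\tau)\ge cL_\eps/H$. For standard families of decompositions with $\delta\sim H$, it follows that $B_\eps^{-1}$ is robust for $A_\eps$ if and only if $H\gtrsim L_\eps$. This holds in the whole range $0\le\eps\le k^2$.
\item[(4)] \emph{The count beyond the threshold} (Corollary \ref{cor:abs}(iii)). Let $\cN:=3+L_\eps/\delta$. If the discretization is stable and $k\delta\gtrsim\log\cN$, then an explicit choice of $\mu$ gives $m(\tau)\le C\cN\log\cN\,\log(\tau^{-1}\log\cN)$ for $B_\mu^{-1}A_\eps$. When $\delta\sim H$, this matches the lower bound in (3) up to logarithmic factors.
\end{enumerate}

The starting point is that $\ri A_\eps$ and $-\ri B_\mu^{-1}$ both have positive semidefinite Hermitian parts. The field of values of a product of two such matrices may contain the origin. However, if the Hermitian parts are definite, the spectrum of the product avoids $(-\infty,0]$. We prove versions of this fact that are uniform in $k$, and these suffice for GMRES. Without absorption the only dissipation is at the impedance boundaries. We transfer it to the interior with a Morawetz multiplier, which must be \emph{the same on every subdomain}. Star-shapedness of the individual subdomains is therefore of no use, and we prove a Morawetz inequality that does not need it (Theorem \ref{thm:mor}).

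Two questions remain open. We do not know whether the logarithmic factors in (4) are necessary. Also, the constant in (1) depends on the decomposition, and we give no upper bound on its growth as $H\to0$.

\subsection{The preconditioner}\label{sec:prec}

Let $\Omega_1,\dots,\Omega_N$ be an open cover of $\Omega$ such that each $\overline{\Omega_\ell}$ is a union of elements. We assume that no point lies in more than $\Lambda$ of the sets $\overline{\Omega_\ell}$, and we put $H:=\max_\ell\operatorname{diam}\Omega_\ell$. Let $\chi_\ell:\overline\Omega\to[0,1]$ be Lipschitz functions with
\begin{equation}\label{eq:pou}
\chi_\ell=0\ \text{ outside }\overline{\Omega_\ell},\qquad \sum_\ell\chi_\ell=1,\qquad |\nabla\chi_\ell|\le C\delta^{-1}.
\end{equation}
The overlap enters our arguments only through \eqref{eq:pou}. Let $A_{\mu,\ell}$ be the matrix of $a_{\mu,\ell}:=a_{\mu,\Omega_\ell}$ on $\cV^h_\ell:=\cV^h|_{\Omega_\ell}$. Let $R_\ell$ multiply a nodal vector by the nodal values of $\chi_\ell$ and restrict the result to $\overline{\Omega_\ell}$. The preconditioner, due to Kimn and Sarkis \cite{KS} and also known as SORAS, is
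\[
B_\mu^{-1}:=\sum_{\ell=1}^NR_\ell^\top A_{\mu,\ell}^{-1}R_\ell .
\]

We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of $L^2(D)$, and $\|v\|_{1,k,D}^2:=\|\nabla v\|_D^2+k^2\|v\|_D^2$. The domain is omitted when it is clear. As in \cite{GSZ}, $D_k$ is the Gram matrix of $\|\cdot\|_{1,k}$ on $\cV^h$, and $\|\cdot\|_{D_k}$ is the induced norm. We define
\begin{equation}\label{eq:m}
m(\tau):=\min\big\{\deg p:\ p\text{ a polynomial},\ p(0)=1,\ \|p(B_\mu^{-1}A_\eps)\|_{D_k}\le\tau\big\}.
\end{equation}
Left-preconditioned GMRES in the $D_k$ inner product reduces every initial residual by the factor $\tau$ within $m(\tau)$ steps. By \S\ref{sec:op}, so does right-preconditioned GMRES in the $D_k^{-1}$ inner product.

\subsection{Related literature}

The analysis in \cite{GSZ} was extended to variable coefficients and high order in \cite{GGS21}, and to general non-self-adjoint problems in \cite{BCNT}. Both papers use the field of values, and for the Helmholtz equation the smallness condition in \eqref{eq:old} remains. The computations in \cite{GGS21} show the field of values containing the origin when $k/(\eps\delta)$ is large.

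There are results without absorption for other Schwarz methods. For the restricted (ORAS) method, \cite{GGGLS,GGS23} prove power contractivity under conditions on impedance-to-impedance maps. With perfectly matched layers in place of impedance conditions, \cite{GGGLS24} proves convergence in a fixed number of steps, at the PDE level and for fixed Cartesian decompositions. Robust two-level methods are also known, with global coarse spaces that resolve the waves; see \cite{MASZ,GST} and the references therein.

Several of our tools have precedents. The sign of the dissipation underlies the convergence proof in \cite{BD} and the location of the spectrum for the shifted Laplacian in \cite{vGEV}. Resolvent estimates were applied to GMRES with the exactly inverted shifted Laplacian in \cite{Han}. Our commutator estimate refines one in \cite{GSZ}. Our lower bound quantifies the familiar fact that a one-level method moves information by one subdomain per step.

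The multiplier in \S\ref{sec:apriori} goes back to Morawetz and Ludwig \cite{ML}, and the radial weights are in the spirit of \cite{PV}. The idea of removing star-shapedness by estimating tangential derivatives is due to Lasiecka and Triggiani \cite{LT}, who treated the wave equation in smooth domains. The bound \eqref{eq:apriori} for the interior impedance problem is known for star-shaped domains \cite{CF,MS} and for smooth domains \cite{BSW}. The general Lipschitz case is listed as open in \cite[Remark 2.15]{DMS}, and we know of no earlier proof for general polyhedra.

\subsection{Cost of the preconditioner}

Applying $B_\mu^{-1}$ requires $N$ independent local solves, whose sizes do not depend on $\mu$. For $\eps=0$, result (4) allows $H\sim\delta\sim k^{-1}\log k$, so that each subdomain is $O(\log k)$ wavelengths wide. It then gives $O(k\log\log k)$ iterations for a fixed tolerance. For comparison, counts roughly proportional to $k$ are observed in \cite{XYGGZ} for a method with perfectly matched layers and overlaps of this width. The multigrid-based solver of \cite{CKH} also uses $O(k)$ iterations.

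\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the Morawetz inequality and the finite element preliminaries. The resolvent estimates and the bounds on $m(\tau)$ are in \S\ref{sec:main}. Appendix \ref{sec:app} converts resolvent estimates into residual polynomials.

\section{Preliminaries}\label{sec:prelim}

The notation $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. Unless stated otherwise, $C$ depends only on $\Omega$, $\Gamma_D$, $\Lambda$, the polynomial degree, the shape regularity of the mesh, and the constants in the hypotheses. The following is assumed throughout.

\begin{assumption}\label{ass:basic}
We have $k\ge1$, $0\le\eps\le\mu\le k^2$, $kh\lesssim1$ and $k\delta\gtrsim1$. The global and local problems use the same $\eta$, with $\Re\eta\ge k$, $\Im\eta\ge0$ and $|\eta|\le2k$.
\end{assumption}

This includes the choices $\eta=k$ and $\eta=\sqrt{k^2+\ri\eps}$ of \cite{GSZ}. The case of negative absorption considered there follows by complex conjugation. For $v$ vanishing on $\partial D\cap\Gamma_D$, we have
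\begin{equation}\label{eq:basic}
\eps\|v\|_D^2+k\|v\|_{\partial D}^2\le-\Im a_{\eps,D}(v,v),\qquad
\|v\|_{1,k,D}^2\le\Re a_{\eps,D}(v,v)+2k^2\|v\|_D^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:coer}
\|v\|_{1,k,D}^2\le3k^2\eps^{-1}|a_{\eps,D}(v,v)|\qquad\text{if }\eps>0 .
\end{equation}

\subsection{A priori estimates on polyhedra}\label{sec:apriori}

For problems with little absorption we use the condition
\begin{equation}\label{eq:star}
x\cdot n\le0\quad\text{on }\Gamma_D ,
\end{equation}
where $n$ points out of $\Omega$. It holds if $\Gamma_D$ is empty, or bounds a scatterer that is star-shaped with respect to the origin.

Let $D\subseteq\Omega$ be a Lipschitz polyhedron. Fix a triangulation of $\partial D$ that resolves $\Gamma_D$, and call its simplices \emph{faces}. Let $\Gamma_0$ be the union of the faces in $\Gamma_D$, and let $\Gamma_1$ be the union of the others. Given $g\in L^2(D)$, we seek $z\in H^1(D)$, vanishing on $\Gamma_0$, such that
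\begin{equation}\label{eq:bvp}
a_{\eps,D}(z,v)=(g,v)_D\qquad\text{for all }v\in H^1(D)\text{ vanishing on }\Gamma_0 .
\end{equation}
If $\Gamma_1\ne\emptyset$, there is exactly one solution, by \eqref{eq:basic}, unique continuation and the Fredholm alternative. Condition \eqref{eq:star} forces $\Gamma_1\neq\emptyset$, since $\int_{\partial D}x\cdot n>0$.

\begin{theorem}[Morawetz inequality on a polyhedron]\label{thm:mor}
Assume \eqref{eq:star}. For each $\nu>0$ there is $C_\nu$, depending only on $\nu$, $D$ and $\Gamma_0$, such that for $k\ge C_\nu$ and $0\le\eps\le k$ the solution of \eqref{eq:bvp} satisfies
\begin{equation}\label{eq:mor}
\tfrac14\|z\|_{1,k}^2\le\Re(g,x\cdot\nabla z)-C_\nu k\Im(g,z)+\nu\|g\|^2 .
\end{equation}
Moreover, there is $C=C(D,\Gamma_0)$ such that, for $k\ge C$ and $0\le\eps\le k^2$,
\begin{equation}\label{eq:apriori}
\|z\|_{1,k}\le CL_\eps\|g\| .
\end{equation}
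\end{theorem}

Since $\Im(g,z)\le0$, inequality \eqref{eq:mor} remains true if $C_\nu$ is increased.

\begin{proof}
The bound \eqref{eq:apriori} follows from \eqref{eq:mor} if $\eps\le k$, and from \eqref{eq:coer} otherwise. In the proof of \eqref{eq:mor}, constants depend on $D$ and $\Gamma_0$.

Let $\Sigma$ be the union of the relative boundaries of the faces in $\Gamma_1$. It is a finite union of vertices if $d=2$, and of edges if $d=3$. Put $\sd(x):=\operatorname{dist}(x,\Sigma)$, $|z|_k^2:=|\nabla z|^2+k^2|z|^2$, and
\[
\cE:=\|z\|_{1,k}^2+\|g\|^2,\quad \cB:=k^2\|z\|_{\partial D}^2,\quad
\cW_j:=k\int_D\frac{|z|_k^2}{(1+k\sd)^{j}},\quad \cR:=\cB+\cW_4+k^{-1}\cE .
\]
We show that $\cR\le\nu\cE+C_\nu\cB$, and that the unwanted terms in the Morawetz identity are $O(\cR)$. By \eqref{eq:basic},
\begin{equation}\label{eq:diss}
k\eps\|z\|^2+\cB\le-k\Im(g,z)\le\cE .
\end{equation}
Testing \eqref{eq:bvp} with $(1+k\sd)^{-j}z$ and taking real parts gives
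\begin{equation}\label{eq:cacc}
\cW_j\lesssim k^3\int_D(1+k\sd)^{-j}|z|^2+k^{-1}\cE,\qquad j=3,4 .
\end{equation}
Fix a smooth function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Let $c>0$ be a sufficiently small constant, depending on the triangulation of $\partial D$.

\smallskip
\emph{Step 1: the multiplier identity.}
Choose a smooth $\omega$ with $\omega=0$ where $\sd\le1/k$, $\omega=1$ where $\sd\ge2/k$, and $|\nabla^j\omega|\lesssim k^j$ for $j=0,1,2$. Put $y:=\omega z$ and $G:=g+\ri\eps z$. Then $\|G\|^2\lesssim\cE$, $|y|_k\lesssim|z|_k$, and
\begin{equation}\label{eq:y}
-\Delta y-k^2y=\omega G+G_1,\qquad |G_1|\lesssim k|z|_k\mathbf 1_{\{\sd<2/k\}},\qquad |\partial_ny|\lesssim k|z|\ \text{ on }\Gamma_1 .
\end{equation}
For a real vector field $X$ and a real function $q$, both smooth off $\Sigma$, integration by parts gives
\begin{align}
&\Re(-\Delta y-k^2y,\,X\cdot\nabla y+qy)\notag\\
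&\quad=\int_D\Big[\Re\sum_{i,j}\partial_iX_j\,\partial_iy\,\partial_j\bar y+\big(q-\tfrac12\operatorname{div}X\big)\big(|\nabla y|^2-k^2|y|^2\big)-\tfrac12\Delta q\,|y|^2\Big]\notag\\
&\qquad+\int_{\partial D}\Big[\tfrac12X\cdot n\,\big(|\nabla y|^2-k^2|y|^2\big)-\Re\big(\partial_ny\,(X\cdot\nabla\bar y+q\bar y)\big)+\tfrac12\partial_nq\,|y|^2\Big].\label{eq:id}
\end{align}
To justify this, note that $z$ is $H^2$ near the interior points of each face in $\Gamma_1$. Hence $y|_{\partial D}\in H^1(\partial D)$, and so $\partial_ny\in L^2(\partial D)$ by Ne\v cas's theorem \cite[Theorem 4.24]{McL}. On a Lipschitz domain, $C^\infty(\overline D)$ is dense in
\[
\{v\in H^1(D):\ \Delta v\in L^2(D),\ v|_{\partial D}\in H^1(\partial D),\ \partial_nv\in L^2(\partial D)\}
\]
with its natural norm; see \cite{CD} and \cite[Appendix A]{MS}. Thus \eqref{eq:id} holds for $y$.

On $\Gamma_0$ the boundary integrand in \eqref{eq:id} equals $-\frac12X\cdot n\,|\partial_ny|^2$. If $|X|\lesssim1$ and $|q|\lesssim k$ on the support of $y$, then the left side of \eqref{eq:id} is $O(\cE+\cW_4)$, by \eqref{eq:y}.

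\smallskip
\emph{Step 2: the gradient on the boundary.} We claim that
\begin{equation}\label{eq:trace}
\|\nabla y\|_{\Gamma_1}^2\lesssim\cR,\qquad \|\nabla y\|_{\partial D}^2\lesssim\cE+\cW_4 .
\end{equation}
First let $u\in H^2(\{x_d>0\})$ and $P:=-\Delta u-k^2u$. Take the Fourier transform in $x'=(x_1,\dots,x_{d-1})$. For $|\xi|\ge3k$, put $\varkappa:=(|\xi|^2-k^2)^{1/2}$, so that $\varkappa\ge2k$ and $\varkappa\sim|\xi|$. Two integrations by parts give
\[
\varkappa\,\widehat u(\xi,0)+\partial_d\widehat u(\xi,0)=\int_0^\infty\re^{-\varkappa x_d}\widehat P(\xi,x_d)\,dx_d .
\]
We apply the Cauchy--Schwarz inequality to the integral, and use $|\xi|<3k$ for the remaining frequencies. This gives
\begin{equation}\label{eq:half}
\|\nabla u\|_{\{x_d=0\}}^2\lesssim k^2\|u\|_{\{x_d=0\}}^2+\|\partial_du\|_{\{x_d=0\}}^2+k^{-1}\|\re^{-kx_d}P\|_{\{x_d>0\}}^2 .
\end{equation}

Now let $F\subset\Gamma_1$ be a face. Choose coordinates in which $F\subset\{x_d=0\}$ and $D$ lies locally above $F$. Let $b_1,\dots,b_d$ be the barycentric coordinates of $F$. Define $\theta_F:=\prod_j\zeta\big(x_d/(c\,b_j(x'))\big)$ if $x'$ is interior to $F$ and $x_d\ge0$, and $\theta_F:=0$ otherwise. Its support is a thin pyramid over $F$ whose interior lies in $D$, and $\theta_F=1$ near the interior of $F$. On the support of $\nabla\theta_F$ we have $x_d\sim\min_jb_j\gtrsim\sd$ and $|\nabla^i\theta_F|\lesssim\sd^{-i}$ for $i=1,2$.

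Apply \eqref{eq:half} to $u=\theta_Fy$. Since $\sd\ge1/k$ on the support of $y$, \eqref{eq:y} gives
\[
\re^{-kx_d}|P|\lesssim|G|+k(1+k\sd)^{-2}|z|_k .
\]
This proves the first bound in \eqref{eq:trace}. For the second, use \eqref{eq:id} with $q=0$ and a smooth $X$ such that $X\cdot n\gtrsim1$ on $\partial D$. Such a field exists because $D$ is Lipschitz. We obtain $\|\partial_ny\|_{\Gamma_0}^2\lesssim\cE+\cW_4+\cR$, and $\cR\lesssim\cE+\cW_4$ by \eqref{eq:diss}.

\smallskip
\emph{Step 3: a weighted estimate near $\Sigma$.} We claim that
\begin{equation}\label{eq:W3}
\cW_3\lesssim\cE+\cW_4 .
\end{equation}
By \eqref{eq:cacc}, and since $y=z$ where $\sd\ge2/k$, it suffices to prove
\begin{equation}\label{eq:hardy}
\int_D\sd^{-3}|y|^2\lesssim\cE+\cW_4 .
\end{equation}
Let $\phi$ be smooth off $\Sigma$, with $|\nabla^j\phi|\lesssim\sd^{1-j}$ on $D$ for $j=1,2,3$. Taking $X=\nabla\phi$ and $q=\frac12\Delta\phi$ in \eqref{eq:id}, and using \eqref{eq:trace}, we get
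\begin{equation}\label{eq:phi}
\Big|\int_D\Big[\nabla^2\phi(\nabla y,\nabla\bar y)-\tfrac14\Delta^2\phi\,|y|^2\Big]\Big|\lesssim\cE+\cW_4 .
\end{equation}

Suppose that $d=3$. Let $p$ be an endpoint of an edge in $\Sigma$, and put $\varrho:=|x-p|$. For $\phi=\varrho$ the integrand in \eqref{eq:phi} is $\varrho^{-3}|\nabla_Sy|^2$, where $\nabla_S$ is the gradient in the angular variables. Near $p$, the domain is a cone over a spherical polygon $O$, and $\|y\|_O^2\lesssim\|\nabla_Sy\|_O^2+\|y\|_{\partial O}^2$ at each radius. We integrate this inequality against $\varrho^{-1}d\varrho$. The boundary term is at most $\int_{\partial D}\varrho^{-2}|y|^2\lesssim\cB$. The region away from $p$ contributes $O(\cE)$, and so
\begin{equation}\label{eq:vertex}
\int_D\varrho^{-3}\big(|\nabla_Sy|^2+|y|^2\big)\lesssim\cE+\cW_4 .
\end{equation}

Next let $e$ be an edge in $\Sigma$. Use cylindrical coordinates $(r,\varphi,x_3)$ in which $e=\{r=0,\ 0\le x_3\le l\}$, and take
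\[
\phi:=r\,\zeta\Big(\frac{r}{cx_3}\Big)\,\zeta\Big(\frac r{c(l-x_3)}\Big)\quad\text{for }0<x_3<l,\qquad \phi:=0\quad\text{otherwise}.
\]
Let $S_e:=D\cap\{r<c\min(x_3,l-x_3)\}$. Near each endpoint of $e$, the function $\phi$ is homogeneous of degree one about that endpoint, so its Hessian annihilates the radial direction. Hence, outside $S_e$, the integrand in \eqref{eq:phi} is $O\big(\varrho^{-3}(|\nabla_Sy|^2+|y|^2)\big)$ near the endpoints, and it is $O(|y|_k^2)$ elsewhere. In $S_e$ we have $\phi=r$ and $\Delta^2\phi=r^{-3}$. Therefore \eqref{eq:phi} and \eqref{eq:vertex} give
\begin{equation}\label{eq:edge}
\int_{S_e}r^{-3}\big(|\partial_\varphi y|^2-\tfrac14|y|^2\big)\lesssim\cE+\cW_4 .
\end{equation}

In $S_e$ the angle $\varphi$ ranges over an interval $(0,\alpha)$ with $\alpha<2\pi$. The first Dirichlet eigenvalue of this interval is $(\pi/\alpha)^2>1/4$. Subtracting from $y$ its linear interpolant in $\varphi$, we find $c',C'>0$ such that
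\[
\int_0^\alpha\big(|\partial_\varphi y|^2-\tfrac14|y|^2\big)\,d\varphi\ge c'\int_0^\alpha|y|^2\,d\varphi-C'\big(|y(0)|^2+|y(\alpha)|^2\big).
\]
After integration, the last term is bounded by a multiple of $\int_{\partial D}\sd^{-2}|y|^2\lesssim\cB$. Thus $\int_{S_e}r^{-3}|y|^2\lesssim\cE+\cW_4$. Outside $S_e$, the distance to $e$ is comparable to the distance to its nearer endpoint, so \eqref{eq:vertex} applies there. Summing over the edges proves \eqref{eq:hardy}.

If $d=2$, use polar coordinates at a point of $\Sigma$ and take $\phi=r\zeta(r/c)$. Then \eqref{eq:phi} gives \eqref{eq:edge} directly, with $D\cap\{r<c\}$ in place of $S_e$, and the argument ends in the same way.

\smallskip
\emph{Step 4: unique continuation at the scale $1/k$.} We claim that, for every $\nu>0$ and all sufficiently large $k$,
\begin{equation}\label{eq:ucp}
\cW_4\le\nu\cW_3+C_\nu(\cB+k^{-1}\cE).
\end{equation}
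Let $K$ be a bounded connected open set with the cone property, and let $\gamma$ be a flat open piece of its boundary. For each $\nu'>0$ there is $C$ such that
\begin{equation}\label{eq:compact}
\|u\|_K^2\le\nu'\|u\|_{H^1(K)}^2+C\big(\|\Delta u+u\|_K^2+\|u\|_\gamma^2+\|\partial_nu\|_\gamma^2\big).
\end{equation}
Otherwise, the compactness of $H^1(K)\subset L^2(K)$ would produce a solution of $\Delta u+u=0$ with $\|u\|_K=1$ and zero Cauchy data on $\gamma$. Its extension by zero across $\gamma$ would be analytic, which is impossible.

Let $R\ge1$. In \eqref{eq:cacc} with $j=4$, the region $\{k\sd\ge R\}$ contributes at most $\cW_3/R$. Up to a null set, the rest of $D$ is covered by sets of two kinds:
\begin{itemize}
\item the sets $D\cap\{|x-p|<R'/k\}$, where $p$ is a vertex in $\Sigma$ and $R'>R$ depends only on $R$ and $c$;
\item if $d=3$, those sets $D\cap\{r<R/k,\ i<kx_3<i+1\}$, $i\in\mathbb Z$, on which $c\min(x_3,l-x_3)\ge R/k$, for each edge $e$ in $\Sigma$. These lie in $S_e$.
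\end{itemize}
The sets have bounded overlap and lie in $\{k\sd<R'\}$. Each has a piece of $\Gamma_1$ in its boundary, and there $|\partial_nz|\le2k|z|$. For large $k$, their dilates by the factor $k$ are congruent to members of a fixed finite list of truncated cones and wedges. Rescaling \eqref{eq:compact} and summing gives
\[
k^3\int_{D\cap\{k\sd<R\}}|z|^2\le C(R)\,\nu'\cW_3+C(R,\nu')\,(\cB+k^{-1}\cE).
\]
Choosing first $R$ and then $\nu'$ proves \eqref{eq:ucp}. Now insert \eqref{eq:W3} in \eqref{eq:ucp} and absorb $\cW_4$. After renaming $\nu$, we have
\begin{equation}\label{eq:R}
\cR\le\nu\cE+C_\nu\cB\qquad\text{for }k\ge C_\nu .
\end{equation}

\smallskip
\emph{Step 5: conclusion.}
Return to the original coordinates, and take $X=x$ and $q=(d-1)/2$ in \eqref{eq:id}. The volume integral on the right equals $\frac12\|y\|_{1,k}^2$, which is at least $\frac12\|z\|_{1,k}^2-C\cR$. The integral over $\Gamma_0$ is nonnegative by \eqref{eq:star}. The integral over $\Gamma_1$ is $O(\cR)$ by \eqref{eq:trace}.

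The left side of \eqref{eq:id} equals $\Re(G,x\cdot\nabla z)+O(\cR)$. Indeed, the two integrands differ by $O(|G||z|)$ where $\sd\ge2/k$, and by $O(k^{-1}|G|^2+k|z|_k^2)$ where $\sd<2/k$. Also $\eps|(z,x\cdot\nabla z)|\le\nu\cE+C_\nu k\eps\|z\|^2$, because $\eps\le k$. With \eqref{eq:R}, this gives
\[
\tfrac12\|z\|_{1,k}^2\le\Re(g,x\cdot\nabla z)+C\nu\cE+C_\nu\big(k\eps\|z\|^2+\cB\big).
\]
Inequality \eqref{eq:mor} now follows from \eqref{eq:diss} on taking $\nu$ small and renaming it.
\end{proof}

\subsection{Accuracy and stability of the finite element method}

\begin{definition}[Accuracy]\label{def:acc}
The discretization is \emph{$\vartheta$-accurate for $(D,\eps)$} if, for every $g\in L^2(D)$, problem \eqref{eq:bvp} has a unique Galerkin approximation $z_h\in\cV^h|_D$, and $\|z-z_h\|_{1,k,D}\le\vartheta L_\eps\|g\|_D$.
\end{definition}

\begin{remark}[Mesh conditions]
In view of \eqref{eq:apriori}, $\vartheta$ is a relative error. The theorems below need it only to be smaller than a constant independent of $k$. For $\eps\le k$, the Schatz-type condition behind the mesh threshold in \cite{GSZ} gives the stronger property $\vartheta\lesssim k^{-1}$. For linear elements on a convex $D$, with $\Gamma_0=\emptyset$, $\eps=0$ and $\eta=k$, one has $\vartheta\lesssim kh+k^3h^2$ once $k^3h^2$ is small \cite{Wu}. In that case it suffices for $h$ to be a small multiple of $k^{-3/2}$.
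\end{remark}

For an antilinear functional $f$ on $\cV^h|_D$, let $\|f\|_*$ be its norm dual to $\|\cdot\|_{1,k,D}$.

\begin{lemma}[Reduction to $L^2$ data]\label{lem:lift}
Every such functional can be written as
\begin{equation}\label{eq:lift}
f=a_{\eps,D}(y_f,\cdot)+(\tilde f,\cdot)_D,\qquad y_f\in\cV^h|_D,\quad\|y_f\|_{1,k}\le\|f\|_*,\quad\|\tilde f\|\le3k\|f\|_* .
\end{equation}
If \eqref{eq:apriori} holds and the discretization is $1$-accurate for $(D,\eps)$, then the Galerkin solution $v$ with data $f$ satisfies $\|v\|_{1,k}\le C(D,\Gamma_0)\,kL_\eps\|f\|_*$.
\end{lemma}

\begin{proof}
The form $a^+:=a_{\eps,D}+(2k^2+\ri\eps)(\cdot,\cdot)_D$ satisfies $\Re a^+(v,v)\ge\|v\|_{1,k}^2$. Define $y_f$ by $a^+(y_f,\cdot)=f$, and put $\tilde f:=(2k^2+\ri\eps)y_f$. This gives \eqref{eq:lift}. The function $v-y_f$ is the Galerkin solution with data $\tilde f$. Its norm is therefore at most $CL_\eps\|\tilde f\|$, and the result follows since $kL_\eps\ge1/2$.
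\end{proof}

\subsection{The preconditioned operator}\label{sec:op}

Let $\Pi^h$ be nodal interpolation. For $v\in\cV^h_\ell$, let $E_\ell v:=\Pi^h(\chi_\ell v)$, extended by zero. Restrictions to $\Omega_\ell$ are left implicit. The function $E_\ell v\in\cV^h$ vanishes on each closed element not contained in $\overline{\Omega_\ell}$. Hence $a_\mu$ and $a_{\mu,\ell}$ agree whenever one argument has the form $E_\ell v$.

Suppose that the local matrices are invertible; by \eqref{eq:coer} this holds if $\mu>0$. For an antilinear functional $f$ on $\cV^h$, define $v_\ell\in\cV_\ell^h$, $w\in\cV^h$ and the functional $Tf$ by
\begin{equation}\label{eq:T}
a_{\mu,\ell}(v_\ell,y)=f(E_\ell y)\quad\text{for all }y\in\cV^h_\ell,\qquad w:=\sum_\ell E_\ell v_\ell,\qquad Tf:=a_\eps(w,\cdot).
\end{equation}
The matrix of $T$ is $A_\eps B_\mu^{-1}$, and $\|\cdot\|_*$ corresponds to $\|\cdot\|_{D_k^{-1}}$. Since $A_\eps$ and $B_\mu^{-1}$ are complex symmetric, $p(A_\eps B_\mu^{-1})=p(B_\mu^{-1}A_\eps)^\top$ for every polynomial $p$. Therefore
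\begin{equation}\label{eq:lr}
\|p(T)\|=\|p(A_\eps B_\mu^{-1})\|_{D_k^{-1}}=\|p(B_\mu^{-1}A_\eps)\|_{D_k},
\end{equation}
and it suffices to study $T$. We write $\|A_\eps^{-1}\|$ for the norm of the global Galerkin solution operator from $\|\cdot\|_*$ to $\|\cdot\|_{1,k}$.

\section{The main results}\label{sec:main}

\subsection{Estimates involving the partition of unity}

For $v,y\in\cV^h_\ell$, define the commutator
\[
c_\ell(v,y):=a_{\mu,\ell}(v,E_\ell y)-a_{\mu,\ell}(E_\ell v,y).
\]
Each term in our bound for $c_\ell$ has one factor measured in $L^2$. This is why we do not need $k\delta\to\infty$.

\begin{lemma}[Interpolation error and commutator]\label{lem:comm}
Let $\psi$ be Lipschitz, with $|\psi|\lesssim1$ and $|\nabla\psi|\lesssim\delta^{-1}$. On any union of elements, every finite element function $v$ satisfies
\begin{equation}\label{eq:interp}
\|\psi v-\Pi^h(\psi v)\|_{1,k}\lesssim\delta^{-1}\|v\|,\qquad\|\Pi^h(\psi v)\|\lesssim\|v\|,\qquad\|\Pi^h(\psi v)\|_{1,k}\lesssim\|v\|_{1,k}.
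\end{equation}
Moreover, with norms over $\Omega_\ell$,
\begin{equation}\label{eq:comm}
|c_\ell(v,y)|\lesssim\delta^{-1}\big(\|v\|\,\|y\|_{1,k}+\|v\|_{1,k}\|y\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $r_v:=\psi v-\Pi^h(\psi v)$. On an element $K$ of diameter $h_K$, the function $r_v$ is unchanged if a constant is subtracted from $\psi$. We may therefore suppose that $|\psi|\lesssim h_K/\delta$ on $K$. Scaling and the equivalence of norms on polynomials give
\[
\|r_v\|_K+h_K\|\nabla r_v\|_K+h_K^{1/2}\|r_v\|_{\partial K}\lesssim(h_K/\delta)\|v\|_K,\qquad h_K^{1/2}\|v\|_{\partial K}\lesssim\|v\|_K .
\]
Since $kh\lesssim1$ and $k\delta\gtrsim1$, \eqref{eq:interp} follows. With $\psi=\chi_\ell$ we have
\[
c_\ell(v,y)=\int_{\Omega_\ell}\nabla\chi_\ell\cdot(\bar y\nabla v-v\nabla\bar y)-a_{\mu,\ell}(v,r_y)+a_{\mu,\ell}(r_v,y).
\]
The volume integrals are bounded by \eqref{eq:pou} and \eqref{eq:interp}. By the elementwise estimates, the boundary integrals are $O(k\delta^{-1}\|v\|\|y\|)$.
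\end{proof}

With $v_\ell$ and $w$ as in \eqref{eq:T}, we put
\[
Y^2:=\sum_\ell\|v_\ell\|_{1,k,\Omega_\ell}^2,\qquad Z^2:=k^2\sum_\ell\|v_\ell\|_{\Omega_\ell}^2,\qquad\cC(y):=\sum_\ell c_\ell(v_\ell,y).
\]
Then $Z\le Y$. By finite overlap and Lemma \ref{lem:comm},
\begin{equation}\label{eq:wC}
\|w\|_{1,k}\lesssim Y,\qquad k\|w\|\lesssim Z,\qquad|\cC(y)|\lesssim(k\delta)^{-1}\big(Z\|y\|_{1,k}+Yk\|y\|\big).
\end{equation}
Since $f(w)=\sum_\ell a_{\mu,\ell}(v_\ell,v_\ell)$, the inequalities \eqref{eq:basic} give
\begin{equation}\label{eq:fw}
\mu k^{-2}Z^2\le-\Im f(w),\qquad Y^2\le\Re f(w)+2Z^2 .
\end{equation}

Let $\rho:=\sum_\ell\chi_\ell^2$, so that $\Lambda^{-1}\le\rho\le1$ and $|\nabla\rho|\lesssim\delta^{-1}$. For $\Re\lambda\le0$, define
\[
Jy:=\Pi^h\big(y/(\rho-\bar\lambda)\big).
\]
Lemma \ref{lem:comm} applies to $\psi=(1+|\lambda|)/(\rho-\bar\lambda)$. Hence $J$ has norm $O\big((1+|\lambda|)^{-1}\big)$ with respect to both $\|\cdot\|$ and $\|\cdot\|_{1,k}$.

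\begin{lemma}[Recovering the data from the local solutions]\label{lem:rec}
Let $\beta:=(k\delta)^{-1}+\mu k^{-2}$. Then
\begin{equation}\label{eq:Tnorm}
\|Tf\|_*\lesssim\|f\|_*+\beta Y .
\end{equation}
If $\Re\lambda\le0$ and $g:=(T-\lambda)f$, then
\begin{equation}\label{eq:rec}
f(y)=g(Jy)+\cC(Jy)-\ri(\mu-\eps)(w,Jy)\qquad\text{for all }y\in\cV^h,
\end{equation}
and
\begin{equation}\label{eq:YZ}
Y\lesssim\|g\|_*+Z,\qquad(1+|\lambda|)\|f\|_*\lesssim\|g\|_*+\beta Z .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:T},
\[
a_\mu(E_\ell v_\ell,y)=a_{\mu,\ell}(v_\ell,E_\ell y)-c_\ell(v_\ell,y)=f(E_\ell E_\ell y)-c_\ell(v_\ell,y).
\]
Summing over $\ell$ gives
\[
(Tf)(y)=f\big(\Pi^h(\rho y)\big)-\cC(y)+\ri(\mu-\eps)(w,y),
\]
and \eqref{eq:Tnorm} follows from \eqref{eq:wC}. To obtain \eqref{eq:rec}, subtract $\lambda f(y)=f(\bar\lambda y)$ and replace $y$ by $Jy$.

Taking $y=w$ in \eqref{eq:rec} gives $|f(w)|\lesssim(\|g\|_*+Z)Y$. With \eqref{eq:fw}, this proves the first bound in \eqref{eq:YZ}. For general $y$, \eqref{eq:rec} gives $(1+|\lambda|)\|f\|_*\lesssim\|g\|_*+\beta Y$. Since $\beta\lesssim1$, the second bound follows from the first.
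\end{proof}

\subsection{Resolvent estimates}

When $\mu>0$ and $A_\eps$ is invertible, we put
\begin{equation}\label{eq:sk}
\sigma:=\frac{k}{\mu\delta},\qquad\kappa:=\max\big\{3,\ \mu k^{-2}\|A_\eps^{-1}\|\big\}.
\end{equation}

\begin{proposition}[Resolvent estimate from volume absorption]\label{prop:abs}
Let $\mu>0$ and let $A_\eps$ be invertible. Then $\|T\|\lesssim1+\sigma$ and $\|T^{-1}\|\lesssim(1+\sigma)^2\kappa$. Moreover, there is $C_0\sim1$ such that
\begin{equation}\label{eq:sector}
\|(T-\lambda)^{-1}\|\lesssim\frac{1+\sigma}{|\Re\lambda|}\qquad\text{whenever }\lambda\ne0\text{ and }-\Re\lambda\ge C_0\sigma|\Im\lambda| .
\end{equation}
\end{proposition}

\begin{proof}
Put $s:=\mu k^{-2}\le1$. Then $(k\delta)^{-1}=\sigma s$ and $\beta=(1+\sigma)s$. By \eqref{eq:fw}, $sY^2\le3|f(w)|\lesssim\|f\|_*Y$. The bound on $\|T\|$ now follows from \eqref{eq:Tnorm}.

Next let $\lambda=0$, so that $g=a_\eps(w,\cdot)$ and $s\|w\|_{1,k}\le\kappa\|g\|_*$. By \eqref{eq:fw}, $s^2Z^2\le\kappa\|f\|_*\|g\|_*$. Hence \eqref{eq:YZ} gives
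\[
\|f\|_*^2\lesssim\|g\|_*^2+(1+\sigma)^2\kappa\|f\|_*\|g\|_* ,
\]
which proves the bound on $\|T^{-1}\|$.

Finally let $\lambda=-t+\ri\xi$ with $t>0$. We have $g(w)=a_\eps(w,w)-\lambda f(w)$ and $\Im a_\eps(w,w)\le0$. Taking imaginary parts and using \eqref{eq:fw}, we get
\begin{equation}\label{eq:key}
tsZ^2+\xi\Re f(w)\le|g(w)|\lesssim\|g\|_*Y .
\end{equation}
Take $y=w$ in \eqref{eq:rec}. In its last term, replace $Jw$ by $w/(\rho-\bar\lambda)$ and bound the error by \eqref{eq:interp}. Using also \eqref{eq:wC}, we obtain
\[
\Re f(w)=(\mu-\eps)\,\xi\int_\Omega\frac{|w|^2}{|\rho-\lambda|^2}+O\Big(\frac{\|g\|_*Y+\sigma sYZ}{1+|\lambda|}\Big).
\]
The first term has the sign of $\xi$, because $\mu\ge\eps$. By \eqref{eq:YZ} and $\sigma s\lesssim1$, we have $\sigma sYZ\lesssim\|g\|_*Y+\sigma sZ^2$. Thus \eqref{eq:key} becomes
\[
(t-C\sigma|\xi|)\,sZ^2\lesssim\|g\|_*(\|g\|_*+Z).
\]
Let $C_0:=2C$ and suppose that $t\ge C_0\sigma|\xi|$. Then either $Z\le\|g\|_*$ or $tsZ\lesssim\|g\|_*$. In both cases $sZ\lesssim(1+t^{-1})\|g\|_*$. By \eqref{eq:YZ},
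\[
\|f\|_*\lesssim(1+\sigma)\frac{1+t^{-1}}{1+|\lambda|}\|g\|_*\le\frac{1+\sigma}t\|g\|_* .\qedhere
\]
\end{proof}

This argument gives no information when $\mu=0$. The next proposition uses Theorem \ref{thm:mor} in place of the first inequality in \eqref{eq:fw}.

\begin{proposition}[Resolvent estimate from boundary dissipation]\label{prop:zero}
Assume \eqref{eq:star}. Let the subdomains be fixed Lipschitz polyhedra, and let $\delta$ be fixed. There are positive constants $k_0$, $\vartheta_0$, $R$ and $C_*$, depending also on the subdomains and on $\delta$, with the following property. Suppose that
\begin{equation}\label{eq:hyp}
\begin{gathered}
k\ge k_0,\qquad0\le\eps\le\mu\le k,\\
\text{and the discretization is $\vartheta_0$-accurate for $(\Omega,\eps)$ and for each $(\Omega_\ell,\mu)$.}
\end{gathered}
\end{equation}
Then $\|T\|\le R$, and $\|(T+t)^{-1}\|\le C_*$ for $0\le t\le2R$.
\end{proposition}

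\begin{proof}
Constants in this proof may depend on the subdomains and on $\delta$. We take $\vartheta_0\le1$, and $k_0$ so large that \eqref{eq:apriori} holds on $\Omega$ and on each $\Omega_\ell$. Put $\cF:=k\|f\|_*$ and $\vartheta':=\vartheta_0+k_0^{-1}$. Lemma \ref{lem:lift} on the subdomains gives $Y\lesssim\cF$. Since $\beta\lesssim k^{-1}$, \eqref{eq:Tnorm} gives $\|T\|\le R$, with $R$ independent of the further choice of $k_0$ and $\vartheta_0$.

Let $0\le t\le2R$ and $g:=(T+t)f$. Let $v\in\cV^h$ solve $a_\eps(v,\cdot)=f$, so that $g=a_\eps(w+tv,\cdot)$. By Lemma \ref{lem:lift} and \eqref{eq:YZ},
\begin{equation}\label{eq:z1}
\|w+tv\|_{1,k}\lesssim k\|g\|_*,\qquad\cF\lesssim k\|g\|_*+Y .
\end{equation}

\smallskip
\emph{Step 1: passage to the PDE.}
Write $f$ as in \eqref{eq:lift} with $D=\Omega$, so that $\|\tilde f\|\le3\cF$. Let $u$ solve \eqref{eq:bvp} on $\Omega$, with absorption $\eps$ and data $\tilde f$. Let $u_\ell$ solve \eqref{eq:bvp} on $\Omega_\ell$, with absorption $\mu$ and data $\chi_\ell\tilde f$. Then $v-y_f$ is the Galerkin approximation of $u$. For $y\in\cV^h_\ell$, \eqref{eq:T} and \eqref{eq:lift} give
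\[
a_{\mu,\ell}(v_\ell-E_\ell y_f,y)=(\chi_\ell\tilde f,y)+\Big[c_\ell(y_f,y)+\ri(\mu-\eps)(y_f,E_\ell y)+(\tilde f,E_\ell y-\chi_\ell y)\Big].
\]
By Lemma \ref{lem:comm} and $\mu\le k$, each term in the bracket is $O(k^{-1}\|f\|_*\|y\|_{1,k})$. By Lemma \ref{lem:lift}, $v_\ell$ therefore differs from the Galerkin approximation of $u_\ell$ by $O(\|f\|_*)=O(\cF/k)$ in $\|\cdot\|_{1,k}$. The accuracy hypothesis gives
\begin{equation}\label{eq:z2}
\|v-u\|_{1,k}+\sum_\ell\|v_\ell-u_\ell\|_{1,k,\Omega_\ell}\lesssim\vartheta'\cF .
\end{equation}
Put $U:=tu+\sum_\ell\chi_\ell u_\ell\in H^1(\Omega)$. By \eqref{eq:interp}, $\|w-\sum_\ell\chi_\ell v_\ell\|_{1,k}\lesssim Y/k$. Hence \eqref{eq:z1} and \eqref{eq:z2} give
\begin{equation}\label{eq:z3}
\|U\|_{1,k}\lesssim k\|g\|_*+\vartheta'\cF .
\end{equation}

\smallskip
\emph{Step 2: summing the Morawetz inequalities.}
Let $\nu>0$. Choose $C_\nu\ge1$ so that \eqref{eq:mor} holds on all $N+1$ domains, and take $k_0\ge C_\nu$. Add the inequalities for the $u_\ell$ to $t$ times the inequality for $u$. The multiplier is the same in all of them, and
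\[
t\,x\cdot\nabla u+\sum_\ell\chi_\ell\,x\cdot\nabla u_\ell=x\cdot\nabla U-\sum_\ell(x\cdot\nabla\chi_\ell)u_\ell .
\]
Therefore
\[
\tfrac14\sum_\ell\|u_\ell\|_{1,k,\Omega_\ell}^2\le\Re(\tilde f,x\cdot\nabla U)-C_\nu k\Im(\tilde f,U)-\sum_\ell\Re\big(\tilde f,(x\cdot\nabla\chi_\ell)u_\ell\big)+\nu(1+t)\|\tilde f\|^2 .
\]
By \eqref{eq:apriori}, $\|u_\ell\|\lesssim\cF/k$. Using \eqref{eq:z2} and \eqref{eq:z3}, we obtain
\[
Y^2\lesssim C_\nu\cF\,k\|g\|_*+(\nu+C_\nu\vartheta')\cF^2 ,
\]
where the hidden constant does not depend on $\nu$. With \eqref{eq:z1}, this gives
\[
\cF^2\lesssim k^2\|g\|_*^2+C_\nu\cF\,k\|g\|_*+(\nu+C_\nu\vartheta')\cF^2 .
\]
Choose $\nu$, and then $\vartheta_0$ and $k_0$, so that the last term can be absorbed on the left. Then $\cF\lesssim k\|g\|_*$, that is, $\|f\|_*\lesssim\|g\|_*$.
\end{proof}

\subsection{Bounds on the number of iterations}

Recall that Assumption \ref{ass:basic} is in force, and that $0<\tau\le1/2$.

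\begin{theorem}[Robustness with little or no absorption]\label{thm:zero}
Assume \eqref{eq:star}. Let the subdomains be fixed Lipschitz polyhedra, and let $\delta$ be fixed. There are positive constants $k_0$, $\vartheta_0$ and $C$, independent of $k$, $h$, $\eps$, $\mu$ and $\tau$, such that \eqref{eq:hyp} implies
\[
m(\tau)\le C\log(1/\tau).
\]
In particular, this holds for $B_0^{-1}A_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:zero} and a Neumann series, $\|(T-\lambda)^{-1}\|\le2C_*$ within distance $1/(2C_*)$ of $[-2R,0]$. Apply Lemma \ref{lem:faber} with $r=1/C_*$, $\theta=1/(4RC_*)$ and $M=4RC_*$, and use \eqref{eq:lr}.
\end{proof}

\begin{theorem}[Absorption in the preconditioner]\label{thm:abs}
Let $\mu>0$, let $A_\eps$ be invertible, and define $\sigma$ and $\kappa$ by \eqref{eq:sk}. There is $C_1\sim1$ such that, for every $\sigma_0>0$, the condition $\sigma\le\sigma_0$ implies
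\[
m(\tau)\le C(\sigma_0)\,\kappa^{1+C_1\sigma}\log(\tau^{-1}\log\kappa).
\]
\end{theorem}

\begin{proof}
Put $\sigma':=\sigma+1/\log\kappa$ and $\theta:=\operatorname{arccot}(C_0\sigma')$. If $|\arg(-\lambda)|\le\theta$, then \eqref{eq:sector} applies, and $|\Re\lambda|\ge|\lambda|\cos\theta\ge c(\sigma_0)|\lambda|/\log\kappa$. By Proposition \ref{prop:abs}, Lemma \ref{lem:faber} therefore applies with $K=C(\sigma_0)\kappa$ and $M=C(\sigma_0)\log\kappa$. The function $x\mapsto1/\operatorname{arccot}x$ has derivative at most one, so
\[
\frac{\pi}{2\theta}\le1+C_1\sigma',\qquad C_1:=\frac{\pi C_0}2 .
\]
Since $\kappa^{C_1\sigma'}=\re^{C_1}\kappa^{C_1\sigma}$, the result follows.
\end{proof}

Two parts of the next corollary use the stability bound
\begin{equation}\label{eq:stab}
\|A_\eps^{-1}\|\lesssim kL_\eps .
\end{equation}
By \eqref{eq:coer}, it always holds if $\eps\gtrsim k$. By Theorem \ref{thm:mor} and Lemma \ref{lem:lift}, it holds for all $\eps$ and large $k$ if \eqref{eq:star} holds and the discretization is $1$-accurate for $(\Omega,\eps)$.

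\begin{corollary}\label{cor:abs}
The following hold for subdomains of arbitrary shape.
\begin{enumerate}
\item[(i)] If $\mu=\eps$ and $\eps\delta\gtrsim k$, then $m(\tau)\lesssim\log(1/\tau)$.
\item[(ii)] If \eqref{eq:stab} holds, $\mu\sim k$ and $\delta\sim1$, then $m(\tau)\lesssim\log(1/\tau)$.
\item[(iii)] Let $\cN:=3+L_\eps/\delta$. If \eqref{eq:stab} holds and $k\delta\gtrsim\log\cN$, then the choice
\[
\mu:=\min\big\{k^2,\ \max\{\eps,\ k\delta^{-1}\log\cN\}\big\}
\]
gives $m(\tau)\lesssim\cN\log\cN\,\log(\tau^{-1}\log\cN)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $\sigma\lesssim1$, and $\kappa=3$ by \eqref{eq:coer}. In (ii), $\sigma\lesssim1$ and $\kappa\lesssim1$. In (iii), $\sigma\lesssim1/\log\cN$ and $\kappa\lesssim1+\mu L_\eps/k\lesssim\cN\log\cN$, so that $\kappa^{C_1\sigma}\lesssim1$. In each case apply Theorem \ref{thm:abs}.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
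There is $\vartheta_1=\vartheta_1(\Omega)>0$ such that, if the discretization is $\vartheta_1$-accurate for $(\Omega,\eps)$ and the local matrices are invertible, then
\[
m(\tau)\gtrsim L_\eps/H .
\]
\end{theorem}

\begin{proof}
Fix $x_0\in\Omega$, and let $O_r$ be the open ball of radius $r$ about $x_0$. Put $r_0:=L_\eps\operatorname{dist}(x_0,\partial\Omega)/3$ and $k_\eps:=\sqrt{k^2+\ri\eps}$. Then $0\le\Im k_\eps\le\eps/(2k)\le1/L_\eps$. With $\zeta$ as in \S\ref{sec:apriori}, define
\[
z(x):=\zeta(|x-x_0|/r_0)\,\re^{\ri k_\eps(x-x_0)_1},\qquad g:=-(\Delta+k_\eps^2)z .
\]
Then $z$ solves \eqref{eq:bvp} on $\Omega$, and $g=0$ in $O_{r_0}$. Since $kL_\eps\ge1/2$,
\[
\|z\|_{1,k}\sim\|z\|_{1,k,O_{r_0/2}}\sim kL_\eps^{d/2},\qquad L_\eps\|g\|\lesssim kL_\eps^{d/2}.
\]
If $\vartheta_1$ is small, the Galerkin approximation therefore satisfies $\|z_h\|_{1,k,O_{r_0/2}}\ge c_0\|z_h\|_{1,k}>0$, with $c_0=c_0(\Omega)>0$.

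Let $Q$ be the operator on $\cV^h$ with matrix $B_\mu^{-1}A_\eps$. For the data $a_\eps(z_h,\cdot)=(g,\cdot)$, the local solutions vanish on all subdomains contained in $O_{r_0}$. Hence $Qz_h=0$ in $O_{r_0-H}$. In the same way, $Qy=0$ in $O_{r-H}$ whenever $y=0$ in $O_r$. If $p(0)=1$ and $\deg p\le r_0/(2H)$, it follows that $p(Q)z_h=z_h$ in $O_{r_0/2}$. Thus
\begin{equation}\label{eq:stag}
\|p(Q)z_h\|_{1,k}\ge c_0\|z_h\|_{1,k}.
\end{equation}
Fix an integer $j$ with $2^{-j}<c_0$. Then $m(2^{-j})>r_0/(2H)$. Taking powers of a polynomial shows that $m(2^{-j})\le j\,m(1/2)\le j\,m(\tau)$.
\end{proof}

By \eqref{eq:stag}, GMRES itself needs more than $r_0/(2H)$ steps to reach a tolerance below $c_0$ when the initial preconditioned residual is $z_h$.

We call a family of decompositions into Lipschitz polyhedra \emph{standard} if $\Lambda$ is bounded, $\delta\sim H$, and for each $c>0$ only finitely many members have $H\ge c$. The overlapping checkerboards used in \cite[\S4]{GSZ} are an example.

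\begin{corollary}[Characterization of robustness]\label{cor:iff}
Assume \eqref{eq:star}. Consider a sequence of problems with $k\to\infty$ and $\mu=\eps\in[0,k^2]$, with decompositions taken from a standard family. Suppose that the discretization is $\vartheta$-accurate for $(\Omega,\eps)$ and for each $(\Omega_\ell,\eps)$, where $\vartheta\to0$. Then, for each fixed $\tau$,
\[
\limsup m(\tau)<\infty\qquad\text{if and only if}\qquad\liminf H(1+\eps/k)>0 .
\]
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:lower}. Conversely, suppose that $H\ge cL_\eps$. If $\eps\ge k$, then $\eps\delta\gtrsim ck$, and Corollary \ref{cor:abs}(i) applies. If $\eps\le k$, then $H\ge c/2$. Only finitely many decompositions then occur, and Theorem \ref{thm:zero} applies to each of them.
\end{proof}

\begin{remark}[Comparison with the experiments in \cite{GSZ}]
Theorem \ref{thm:zero} accounts for the bounded iteration counts reported in \cite[\S4]{GSZ} for $\eps=0$ and fixed subdomains, with both $\mu=0$ and $\mu=k$. Nearly constant counts are also reported there for $H\sim k^{-\alpha}$ with $0<\alpha\le0.4$, for $k\le140$ and random initial guesses. By Theorem \ref{thm:lower}, this cannot persist for all initial residuals as $k\to\infty$. On accurate meshes the worst-case count grows at least like $k^\alpha$.
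\end{remark}

\appendix
\section{From resolvent estimates to residual polynomials}\label{sec:app}

The following lemma uses the classical combination of Cauchy's formula with Faber polynomials. We include the proof because we need the dependence on $K$ and $\theta$.

\begin{lemma}\label{lem:faber}
Suppose that $\|T\|\le R$ and $\|T^{-1}\|\le1/r$, and put $K:=R/r$. Let $0<\theta\le\pi/2$, and suppose that $\|(T-\lambda)^{-1}\|\le M/|\lambda|$ whenever $0<|\lambda|\le2R$ and $|\arg(-\lambda)|\le\theta$. Then for every $m$ there is a polynomial $p$ of degree at most $m$, with $p(0)=1$, such that
\[
\|p(T)\|\le14\big(3+M\log(4K)\big)\exp\Big(-\frac m5(16K)^{-\pi/(2\theta)}\Big).
\]
\end{lemma}

\begin{proof}
The spectrum of $T$ lies in the interior of
\[
S:=\{\lambda:\ r/2\le|\lambda|\le2R,\ |\arg\lambda|\le\pi-\theta\}.
\]
The resolvent is bounded by $2/r$ on the inner arc of $\partial S$, and by $1/R$ on the outer arc. Cauchy's formula therefore gives
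\[
\|p(T)\|\le\big(3+M\log(4K)\big)\max_S|p| .
\]

Let $\Phi$ map the exterior of $S$ conformally onto the exterior of the unit disc, with $\Phi(\infty)=\infty$. Put $\mathcal G:=\log|\Phi|$. The Faber polynomial $F_m$ is the polynomial of degree $m$ for which $F_m-\Phi^m$ vanishes at infinity. On a closed Jordan domain whose boundary has total rotation $V$, one has $|F_m|\le V/\pi$ \cite{KP,Ell}. The boundary of $S$ has two circular arcs and four right angles, so $V\le6\pi$. By the maximum principle, $|F_m(0)|\ge\re^{m\mathcal G(0)}-7$. Take $p=F_m/F_m(0)$ if $\re^{m\mathcal G(0)}\ge14$, and $p=1$ otherwise. In both cases $\max_S|p|\le14\,\re^{-m\mathcal G(0)}$.

It remains to bound $\mathcal G(0)$ from below. Since $S\subset\{|\lambda|\le2R\}$, we have $\mathcal G\ge\log2$ on $|\lambda|=4R$. The sector $\{|\lambda|<4R,\ |\arg(-\lambda)|<\theta\}$ lies outside $S$, and in it the maximum principle gives
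\[
\mathcal G(\lambda)\ge(\log2)\,\Re\big(-\lambda/(4R)\big)^{\pi/(2\theta)} .
\]
Harnack's inequality in $\{|\lambda|<r/2\}$ now yields $\mathcal G(0)\ge\frac13\mathcal G(-r/4)\ge\frac15(16K)^{-\pi/(2\theta)}$.
\end{proof}

\end{document}
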